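# Trapped one-dimensional polaron systems in polynomial time at any temperature and coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a fixed number of mobile impurities with a contact interaction in a trapped one-dimensional Fermi gas. We construct a truncated basis that does not depend on the coupling and bound its error. Combined with a compression of the thermally occupied levels, it gives a deterministic algorithm for the partition function. The cost is polynomial in the chemical potential, the temperature, the inverse temperature and the inverse error. At fixed particle number $N$, the basis gives the low-lying energies at a cost polynomial in $N$ and the inverse error. The results hold for any mass ratio, for attraction as well as repulsion, and uniformly up to infinite repulsion. They cover both the harmonic well and the double well.

## 1 Introduction

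Cold-atom experiments can assemble a one-dimensional Fermi sea around an impurity one atom at a time, with adjustable interaction and trap [1]. To describe the passage from few to many particles, one needs a method whose error and cost stay under control as the sea grows.

Without a trap and for equal masses, the impurity problem is solved by the Bethe ansatz [2], also at positive temperature [3]. In a trap, exact solutions are known at zero and infinite repulsion [4]. Building on Ref. [5], Lindgren, Barfknecht and Zinner [6] combined the eigenstates of these two limits into one variational basis for all repulsions. They tested it with up to six majority particles and found that convergence deteriorates as particles are added. Other approaches include coupled clusters [7], transcorrelated and renormalized Hamiltonians [8, 9], matrix product states [10] and lattice Monte Carlo [11]. To our knowledge, none of them is proved to reach a prescribed accuracy at a cost polynomial in the particle number.

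Such guarantees exist for *immobile* impurities. Bravyi and Gosset [12] found a quasi-polynomial algorithm. Jiang et al. [13] and Arunachalam et al. [14] recently obtained polynomial algorithms for the ground energy and the partition function. Their cost is exponential in the number of modes on which the interaction acts. A mobile impurity interacts with every mode of the gas, so these theorems do not cover the polaron.

Here we prove polynomial bounds for the model of Ref. [6], and we extend the model to every temperature, to attraction, to unequal masses and to several impurities. From Refs. [13, 14], which build on Wilson's work [15], we take the idea that excitations in logarithmic energy bands are exponentially suppressed with their Krylov depth. The separate treatment of levels near the chemical potential also follows Ref. [13].

The main new ingredient is a notion of depth for a moving impurity. In an imaginary time $1/\varepsilon$ the impurity travels a distance of order at most $\varepsilon^{-1/2}$. We show that a region of this size holds only a bounded number of levels in an energy window of width $\varepsilon$. We then compress the thermally occupied levels locally, and we control the addition energies so that the particle number can be fixed.

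## 2 Hamiltonian

The majority fermions have unit mass and coordinates $x_i$. There are $r$ identical fermionic impurities of mass $M$, with coordinates $X=(X_1,\dots,X_r)$. The Hamiltonian is the quadratic form

$$H=H_0+gW,\qquad H_0=H_{\rm imp}+\sum_i h(x_i),\qquad W=\sum_{\alpha,i}\delta(X_\alpha-x_i),$$

where $h=-\frac12\partial^2+V$ and $H_{\rm imp}=\sum_\alpha[-\partial_\alpha^2/2M+U(X_\alpha)]$. The case $g=\infty$ is the monotone limit. Ref. [6] treats $r=M=1$, $U=V$ and $g\ge0$.

We make two assumptions on the traps:

- $V$ and $U$ are locally bounded, are at least $1+c_0x^2$, and are at most $1/c_0$ on $[-1,1]$, for some $c_0>0$.
- The line is a union of $n_V$ intervals on each of which $V$ is monotone.

No smoothness is required. The letters $C$ and $c$ denote positive constants that depend only on $c_0,n_V,M,r$ and may change from line to line.

Let $e_1<e_2<\dots$ be the levels of $h$, with real eigenfunctions $f_n$. Then $cn\le e_n\le Cn^2$. Sobolev's inequality and operator monotonicity give $\sup|f|^2\le C\langle f,h^{2/3}f\rangle$. With $\hat N$ the number of majority particles, it follows that

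$$\hat N\le CH_0^{1/2},\qquad W\le C\sum_ih(x_i)^{2/3}\le C\hat N^{1/3}H_0^{2/3}\le CH_0^{5/6},\tag{1}$$

$$|g|W+|\mu|\hat N\le\tfrac12H_0+C(1+|g|+|\mu|)^6.\tag{2}$$

As in Ref. [6], one-body data are regarded as input. These are the eigenvalues and eigenfunctions of the two traps and of $h$ on intervals with Dirichlet ends, their values and derivatives at points, and integrals of their products over intervals. We count operations on real numbers, and diagonalizing a symmetric matrix costs a power of its dimension.

**Theorem 1 (any temperature).** *Let $\beta>0$, $\mu\in\mathbb R$, $G\ge1$ and $0<\delta<1$, and put*

$$Q=(2+|\mu|)\,G\,(\beta+\beta^{-1})/\delta .$$

*For every $g\in[-G,\infty]$, the logarithm of $Z=\operatorname{Tr}e^{-\beta(H-\mu\hat N)}$ can be computed deterministically, with error at most $\delta$, in $Q^C$ operations.*

Write $E_0(N)\le E_1(N)\le\dots$ for the energies with $N$ majority particles.

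**Theorem 2 (fixed particle number).** *Let $N\ge1$, $G\ge1$, $\omega>0$ and $0<\delta<1$. Suppose that every closed interval of length $\omega$ contains at most $\nu$ of the levels $e_n$, and put*

$$Q=2^\nu N\,G\,(\omega+\omega^{-1})/\delta .$$

*In $Q^C$ operations one can construct a number $G_*\ge G$ and a basis of at most $Q^C$ states, both independent of $g$, with the following property. For every $g\in[-G,\infty]$ and every $k$ with $E_k(N)\le E_0(N)+\omega$, the $k$-th variational energy at coupling $\min(g,G_*)$ differs from $E_k(N)$ by at most $\delta$.*

Appendix B shows that every coupling above some $G_*=Q^C$ can be replaced by $G_*$. In Theorem 2 this enlarges the window from $\omega$ to $2\omega$. We therefore assume $|g|\le Q^C$ from now on.

## 3 Variational method

### 3.1 Orbitals

Set $\theta=1/64$. Fix a union $\Omega$ of at most $r$ bounded open intervals, an energy $\lambda$, a scale $\varepsilon>0$ and an integer $D\ge1$. Put $B=(h-\lambda)/\varepsilon$, and let $h_\Omega$ be $h$ on $\Omega$ with Dirichlet conditions. Let $\mathcal E$ be the real span of some of the $f_n$ with $|e_n-\lambda|\le\theta\varepsilon$.

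We call $\phi\in\mathcal E$ *$D$-deep* if the following two conditions hold.

1. For $0\le m<D$, the function $B^m\phi$ and its derivative vanish at all endpoints of $\Omega$.
2. The restriction $1_\Omega\phi$ is orthogonal to the eigenfunctions of $h_\Omega$ with eigenvalue in $[\lambda-\varepsilon,\lambda+\varepsilon]$.

**Lemma 1.** *The $D$-deep vectors form a subspace of $\mathcal E$ of codimension at most $C(D+|\Omega|\sqrt\varepsilon)$. Let $\phi$ be a $D$-deep unit vector and $\phi^{\rm out}=\phi-1_\Omega\phi$. For $m<D$, the function $B^m\phi^{\rm out}$ lies in the domain of $h$ and vanishes on $\overline\Omega$, and $1_\Omega B^m\phi$ lies in the domain of $h_\Omega$. For $m\le D$,*

$$\|B^m\phi^{\rm out}\|\le\theta^m,\qquad\|1_\Omega B^m\phi\|\le\theta^D.\tag{3}$$

*Proof.* The first condition consists of at most $4rD$ linear equations. By Appendix A, the second consists of at most $C(1+|\Omega|\sqrt\varepsilon)$.

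By the first condition, cutting at the endpoints produces no boundary terms in the first $D$ applications of $B$. This gives the domain statements. It also gives the first bound, since $\|B\|\le\theta$ on $\mathcal E$.

By the second condition, $1_\Omega\phi$ lies in the spectral subspace where $|h_\Omega-\lambda|>\varepsilon$. Hence $\|1_\Omega B^m\phi\|\le\|1_\Omega B^D\phi\|\le\theta^D$. ∎

Now choose energies $\mu_-\le\mu_+$, a width $b>0$ and a cutoff $\Lambda$. We divide the levels below $\Lambda$ as follows.

- The *core* consists of those with $\mu_--b<e_n<\mu_++b$.
- For $\sigma=\pm$ and $j\ge0$, *band* $j$ of sign $\sigma$ consists of those with $\sigma(e_n-\mu_\sigma)\in[bq^j,bq^{j+1})$, where $q=65/63$.

Let $\varepsilon_j$ be the midpoint of this interval. Its half-width is then $\theta\varepsilon_j$. Put $\kappa_j=\sqrt{M\varepsilon_j}/132$.

For a reference position $Y\in\mathbb R^r$ of the impurities, define

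$$d(X)=\min_{\pi\in S_r}\max_\alpha|X_\alpha-Y_{\pi(\alpha)}|,\qquad\Omega(Y,R)=\bigcup_\alpha(Y_\alpha-R,Y_\alpha+R).$$

The function $d$ is symmetric and $|\nabla d|\le1$. If $d(X)<R$, every impurity lies in $\Omega(Y,R)$.

In band $j$ we apply Lemma 1 with

$$\lambda=\mu_\sigma+\sigma\varepsilon_j,\qquad\varepsilon=\varepsilon_j,\qquad\Omega=\Omega(Y,4D/\kappa_j).$$

The codimension is at most $C_0D$, with $C_0$ independent of $j$ and $Y$. Imposing the conditions for all of the depths $1,2,4,\dots,D$ costs fewer than $2C_0D$ dimensions. The Gram–Schmidt process therefore gives an orthonormal basis $\phi_{j,1},\phi_{j,2},\dots$ of the band such that

$$t>2C_0\ \Longrightarrow\ \phi_{j,t}\text{ is $D$-deep for some }D\ge t/4C_0.\tag{4}$$

These orbitals depend on $Y$ but not on $g$.

### 3.2 Weight of the deep excitations

Fix a sign $\sigma$ and put $K=H-\mu_\sigma\hat N$. Let $c(u)$ annihilate a majority particle in the orbital $u$ if $\sigma=+$, and create one if $\sigma=-$.

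Let $\rho$ be a mixture of joint eigenvectors of $H$ and $\hat N$, with expectation $\langle\cdot\rangle$. Write $\|A\|_\rho=\langle A^\dagger A\rangle^{1/2}$. We need the inequality

$$\langle A^\dagger[K,A]\rangle\ge-\tfrac b2\left(\|A\|_\rho^2+\zeta^2\|A\|^2\right),\qquad A=\chi(X)\,c(u_1)\cdots c(u_s),\tag{5}$$

in the sense of forms. Here $\chi$ is real, symmetric, bounded and Lipschitz, and the $u_i$ lie in the domain of $h$. The inequality holds in two cases.

*Eigenstates.* For an eigenstate with $N$ particles and energy $E$, the variational principle gives (5) with $\zeta=0$, provided that

$$E_0(N-\sigma s)\ge E-\sigma s\mu_\sigma.\tag{6}$$

No condition is needed if $N-\sigma s<0$.

*Gibbs states.* For $\rho\propto e^{-\beta K}$ and $\beta b\ge2$, (5) holds with $\zeta=e^{-\beta b/4}$. This is a form of the energy–entropy balance [16]. To see it, expand in eigenstates of $K$ with probabilities $p_m$:

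$$\langle A^\dagger[K,A]\rangle+\tfrac b2\|A\|_\rho^2=\sum_{m,n}p_m\left(K_n-K_m+\tfrac b2\right)|A_{nm}|^2 .$$

In a negative term, $K_m-K_n=b/2+t$ with $t>0$. Then $p_mt=p_n\zeta^2te^{-\beta t}\le p_n\zeta^2b/2$. Finally, $\sum p_n|A_{nm}|^2\le\|A\|^2$.

**Lemma 2.** *Let $S$ be a set of bands of sign $\sigma$, and assume (5) for $s\le|S|$. Let $0\le\kappa\le\min_{j\in S}\kappa_j$ and $w_S=\exp[-(\kappa+\sum_{j\in S}\kappa_j)d]$. With $\gamma=(\ln2)/2C_0$, for any indices $t_j$,*

$$\Big\|w_S\prod_{j\in S}c(\phi_{j,t_j})\Big\|_\rho\le\|e^{-\kappa d}\|_\rho\prod_{j\in S}2e^{-\gamma t_j}+3\cdot2^{|S|}\zeta.\tag{7}$$

*Proof.* The operators $c(u)$ anticommute with each other and have norm $\|u\|$. Any factor can thus be moved to the left and replaced by its norm. Removing a band from $S$ only increases $w_S$. Since $2e^{-\gamma t}\ge1$ for $t\le2C_0$, we may assume that each $\phi_j=\phi_{j,t_j}$ is $D_j$-deep with $D_j\ge t_j/4C_0$.

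For $0\le n_j\le D_j$, define

$$u_j^{(n_j)}=\theta^{-n_j}B_j^{n_j}\phi_j^{\rm out},\qquad A_n=\prod_{j\in S}c\big(u_j^{(n_j)}\big),\qquad v(S,n)=\|w_SA_n\|_\rho .$$

By (3), each $u_j^{(n_j)}$ has norm at most one. With $v_0=\|e^{-\kappa d}\|_\rho$, we claim that

$$v(S,n)\le v_0\,8^{-\sum_{j\in S}(D_j-n_j)}+3\zeta.\tag{8}$$

We use induction on $|S|+\sum_j(D_j-n_j)$. The claim is trivial for empty $S$. If $n_i=D_i$ for some $i$, it follows by removing that factor.

Otherwise, choose $i\in S$ with the smallest radius $4D_i/\kappa_i$ and set

$$\chi=w_{S\setminus i}\,\big(e^{-\kappa_id}-e^{-4D_i}\big)_+ .$$

Put $\varepsilon_S=\sum_{j\in S}\varepsilon_j$. Since $(1-q^{-1/2})^{-1}<65$, we have $\kappa+\sum_S\kappa_j\le66\max_S\kappa_j$. Therefore

$$0\le w_S-\chi\le e^{-4D_i}w_{S\setminus i},\qquad\frac{|\nabla\chi|^2}{2M}\le\frac{\varepsilon_S}{8}\,w_S^2.\tag{9}$$

On the support of $\chi$, every $u_j^{(n_j)}$ vanishes at the position of every impurity. The commutator of $W$ with $c(u)$ is a sum of terms proportional to $u(X_\alpha)$. It therefore vanishes on this support, whatever the value of $g$. Moreover $\sigma(h-\mu_\sigma)=\varepsilon_j(1+\sigma B_j)$. Tested against vectors supported in $\operatorname{supp}\chi$, we thus have

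$$[K,A_n]=-\varepsilon_SA_n-\sigma\theta\sum_{j\in S}\varepsilon_jA_{n+1_j},$$

where $n+1_j$ means that $n_j$ is raised by one.

Write $y=\|\chi A_n\|_\rho$, $v=v(S,n)$ and $v_+=\max_jv(S,n+1_j)$. The IMS localization formula [17] and (9) give, for $A=\chi A_n$,

$$\langle A^\dagger[K,A]\rangle\le\varepsilon_S\left(-y^2+\theta yv_++v^2/8\right).$$

We combine this with (5) and $b\le\varepsilon_S$. The result is $y^2\le2\theta yv_++v^2/4+\zeta^2$, and hence $y\le2\theta v_++v/2+\zeta$. By (9), also $v\le y+e^{-4D_i}v(S\setminus i,n)$. Thus

$$v\le\tfrac1{16}v_++2\zeta+2e^{-4D_i}v(S\setminus i,n).$$

Note that $2e^{-4D_i}\le\frac12\,8^{-D_i}\le\frac1{16}$. By the induction hypothesis, the first and last terms are each at most $\frac12v_0\,8^{-\sum_S(D_j-n_j)}+3\zeta/16$. This proves (8).

Finally, insert $\phi_j=\phi_j^{\rm out}+1_\Omega\phi_j$ and expand the product. By (3) and (8), the left side of (7) is at most

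$$v_0\prod_j\big(8^{-D_j}+\theta^{D_j}\big)+3\cdot2^{|S|}\zeta .$$

Each factor in the product is at most $4^{-D_j}\le e^{-\gamma t_j}$. ∎

### 3.3 Constructing the basis

Let $J$ bound the number of bands of each sign. Consider a Slater determinant of the band orbitals belonging to $Y$. An orbital is *excited* if it is occupied in a band of sign $+$, or empty in a band of sign $-$. Let $t_j$ be the largest index of an excited orbital in band $j$, with $t_j=0$ if there is none.

We keep the determinant if $\sum_jt_j\le L$ for each sign. The number of determinants kept is at most

$$\Big[2^L\tbinom{L+J}{J}\Big]^2\le2^{4L+2J}.\tag{10}$$

Let $Y$ run over a grid of spacing $1/\sum_{j<J}\kappa_j$ that covers $[-X_{\max},X_{\max}]^r$. Let $\mathcal B$ be the span of all the determinants kept.

We write $\Pi$ for the projector onto states in which no majority level at or above $\Lambda$ is occupied. We write $P\le\Pi$ for the projector that also restricts the band part to $\mathcal B$. The impurities and the core are left unrestricted. The projector $P$ commutes with $\hat N$ and with all impurity operators.

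**Lemma 3.** *Let $\Gamma\ge2$ bound $|g|$, $|\mu_\pm|$ and $1/b$. One can choose $\Lambda,X_{\max}\le\Gamma^C$ and $L\le C\ln\Gamma$, depending only on $\Gamma$, so that at most $\Gamma^C$ determinants are kept and the following holds. If $\langle H_0\rangle\le\Gamma$, and (5) holds with $\zeta\le\Gamma^{-C}$ for each sign that has bands, then*

$$\langle P^\perp\rangle\le1/\Gamma,\qquad|\langle PHP^\perp\rangle|\le1/\Gamma .$$

*For two eigenvectors that satisfy these hypotheses, also $|\langle P\psi,HP^\perp\psi'\rangle|\le1/\Gamma$.*

*Proof.* Take $\Lambda=C\Gamma^{36}$ with $C$ large. Then we may take $J\le C\ln\Gamma$.

Consider a determinant that is discarded for the grid point $Y$. For one of the signs, either a single $t_j$ exceeds $L$, or some subcollection of the $t_j$ has its sum in $(L,2L]$. There are at most $C\Lambda+2^{2L+J}$ such lists. For each list, the projector onto "all listed orbitals are excited" is $A^\dagger A$ with $A=\prod c(\phi_{j,t_j})$.

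We apply (7) with $\kappa=0$ and note that $w_S\ge1/e$ on the grid cell of $Y$. The sum of $\prod_j4e^{-2\gamma t_j}$ over all lists with $\sum t_j>L$ is at most $C^Je^{-\gamma L}$. We sum over the $n_{\rm grid}$ cells and use $U\ge c_0x^2$ outside them. This gives

$$\langle\Pi-P\rangle\le\frac{\Gamma}{c_0X_{\max}^2}+n_{\rm grid}\,C^J\left[e^{-\gamma L}+(\Lambda+4^L)\zeta^2\right].\tag{11}$$

We choose $X_{\max}$, then $L$, and then the bound on $\zeta$. This makes (11) smaller than any prescribed power of $1/\Gamma$. By (10), the number of determinants is at most $\Gamma^C$. Since $\langle\Pi^\perp\rangle\le\Gamma/\Lambda$, the first bound follows.

For the others, write $P^\perp=(\Pi-P)+\Pi^\perp$. The projector $\Pi$ commutes with $H_0$. By (1),

$$\|\Pi(H-H_{\rm imp})\Pi\|\le C\Gamma\Lambda^2,\quad\|W^{1/2}\Pi\|\le C\Lambda,\quad\|W^{1/2}\Pi^\perp\psi'\|\le C\Gamma^{1/2}\Lambda^{-1/12}.$$

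Consequently

$$|\langle P\psi,HP^\perp\psi'\rangle|\le C\Gamma\Lambda^2\|(\Pi-P)\psi'\|+C\Gamma^{3/2}\Lambda^{-1/12}\left(\Gamma^{1/2}+\Lambda\|(\Pi-P)\psi\|\right).$$

This is at most $1/\Gamma$ with the above choices. For a mixed state the same computation applies with the norm $\|\cdot\|_\rho$. ∎

### 3.4 The Hamiltonian in the basis

Determinants belonging to different $Y$ are not orthogonal. By Löwdin's rules [18], their overlaps, and their matrix elements with one or two field operators, are sums of minors of the matrix of orbital overlaps. We can therefore orthonormalize them and compute these matrices in $\Gamma^C$ operations.

It remains to truncate the motion of the impurities. We will only meet operators $H_{\rm imp}+\mathsf V(X)$, where $\mathsf V$ is a finite matrix of norm at most $v$. Let $H_{\rm cut}$ be the compression to $H_{\rm imp}<\Lambda'$. This keeps at most $C\Lambda'^{\,r}$ impurity states. The Cauchy–Schwarz inequality gives, for any $\eta>0$,

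$$H_{\rm imp}+\mathsf V\ \ge\ (H_{\rm cut}-\eta)\oplus\left(H_{\rm imp}-v-v^2/\eta\right)\Big|_{H_{\rm imp}\ge\Lambda'}.\tag{12}$$

Every eigenvalue below $\Lambda'-v-v^2/\eta$ is thus reproduced within $\eta$.

In a partition function, the contribution of the second block relative to $\operatorname{Tr}e^{-\beta H_{\rm cut}}$ is at most

$$e^{\beta(C+2v+v^2/\eta-\Lambda'/2)}\operatorname{Tr}e^{-\beta H_{\rm imp}/2}.$$

A cutoff $\Lambda'$ polynomial in $v$, $1/\eta$ and $1/\beta$ therefore reproduces the logarithm of the partition function within $(\beta+1)\eta$.

All matrix elements of $H_{\rm cut}$ reduce to one-body data, and the matrix is affine in $g$. As in Ref. [6], it is assembled only once.

## 4 Observables

### 4.1 Partition function

We now prove Theorem 1. Put $K=H-\mu\hat N$ and $\mu_\pm=\mu$.

**Step 1: truncating the bands.** The sector without majority particles gives $Z(\beta)\ge e^{-C\beta}$. By (2) and $e_n\ge cn$, we have $\ln Z(\beta/2)\le Q^C$. Convexity of $\ln Z$ gives

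$$\langle K\rangle\le\frac2\beta\ln\frac{Z(\beta/2)}{Z(\beta)},$$

and so $\langle H_0\rangle\le Q^C$ by (2). Take for $\Gamma$ a large power of $Q$, and set

$$b=C\beta^{-1}\ln\Gamma,\tag{13}$$

with $C$ so large that Lemma 3 applies to the Gibbs state $\rho$.

Let $K_d=PKP\oplus P^\perp KP^\perp$, with Gibbs state $\rho_d$ and partition function $Z_d$. Peierls' inequality gives $Z_d\le Z$. The relative entropy satisfies

$$0\le S(\rho\|\rho_d)=\beta\langle K_d-K\rangle+\ln(Z_d/Z)\le2\beta/\Gamma .$$

Hence $Z_d\ge Ze^{-2\beta/\Gamma}$. Pinsker's inequality gives $\operatorname{Tr}\rho_dP^\perp\le1/\Gamma+\sqrt{\beta/\Gamma}$.

It follows that the partition function $Z_P$ of $K_P=PKP$, on the range of $P$, satisfies $|\ln(Z_P/Z)|\le\delta/4$. Since $Z_P(\beta/2)\le Z(\beta/2)$, the bound $\langle H_0\rangle\le Q^C$ also holds in the Gibbs state of $K_P$.

Let $a_n$ annihilate the core level $n$, and put $\xi_n=e_n-\mu$ and $\psi(x)=\sum_{\rm core}f_n(x)a_n$. Then

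$$K_P=H_{\rm imp}+K_{\mathcal B}+\sum_{\rm core}\xi_na_n^\dagger a_n+gW_P(X),$$

$$W_P(X)=\sum_\alpha\left[n_{\mathcal B}+\Phi^\dagger\psi+\psi^\dagger\Phi+\psi^\dagger\psi\right](X_\alpha).\tag{14}$$

Here $K_{\mathcal B}$, $n_{\mathcal B}(x)$ and $\Phi(x)$ are the compressions to $\mathcal B$ of the one-body energy, the density and the field operator of the bands. The operator $\Phi$ anticommutes with the $a_n$ and $a_n^\dagger$. Fix $v\le Q^C$ that bounds $\|gW_P\|$ for all couplings considered.

The core may contain a polynomial number of levels, so its Fock space is still too large.

**Step 2: localizing the trace.** Cut $\mathbb R^r$ into a grid of cubes of side $\sqrt\beta$. For a cube with centre $Y$, let $1_Y$ be the indicator of the union of that cube and its images under permutations. Since $\langle H_{\rm imp}\rangle\le Q^C$, some $n_c\le Q^C$ disjoint cells of this kind, those within a distance $Q^C$ of the origin, carry all but a fraction $\delta/8$ of $Z_P$. It suffices to compute each $\operatorname{Tr}1_Ye^{-\beta K_P}$ within $C\eta Z_P$, where $\eta$ is a small multiple of $\delta/n_c$.

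Define $K_Y$ by replacing $gW_P(X)$ with the constant $v$ wherever $d(X)\ge R$. Then $K_Y\ge K_P$, so $Z_Y=\operatorname{Tr}e^{-\beta K_Y}\le Z_P$. Duhamel's formula, Hölder's inequality for Schatten norms and Appendix C give

$$\begin{aligned}\left|\operatorname{Tr}1_Y\big(e^{-\beta K_P}-e^{-\beta K_Y}\big)\right|&\le2v\int_0^\beta\|1_Ye^{-sK_Y}1_{d\ge R}\|_{\beta/s}\,\|e^{-(\beta-s)K_P}\|_{\beta/(\beta-s)}\,ds\\&\le2\beta v\,e^{-M(R-\sqrt\beta)^2/2\beta}\,Z_P .\end{aligned}$$

This is at most $\eta Z_P$ for $R=C\sqrt{\beta\ln Q}$.

**Step 3: replacing the core.** In $K_Y$, the core field is evaluated only on $\Omega=\Omega(Y,R)$. Its thermal propagator is

$$\Delta_\tau(x,x')=\sum_{\rm core}f_n(x)f_n(x')\frac{e^{-\tau\xi_n}}{1+e^{-\beta\xi_n}},\qquad0\le\tau\le\beta.\tag{15}$$

We reproduce it on $\Omega\times\Omega$ with $O(\ln Q)$ modes. The construction is a weighted and position-dependent form of the Lanczos discretization of a bath [19].

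On the one-particle space of the core, define

$$\xi=h-\mu,\qquad\delta_x=\sum_nf_n(x)f_n,\qquad T=[2\cosh(\beta\xi/2)]^{-1/2},\qquad u_x=T\delta_x .$$

Then $\Delta_\tau(x,x')=\langle u_x,e^{(\beta/2-\tau)\xi}u_{x'}\rangle$ and $\|\delta_x\|\le Q^C$.

Apply Lemma 1 with $\lambda=\mu$ and $\varepsilon=64b$, so that $B=\xi/64b$. Let $\mathcal G$ be the space of $D$-deep vectors. Put $\mathcal F=T\mathcal G^\perp$, with orthogonal projector $p$. By (13),

$$\dim\mathcal F\le C(D+R\sqrt b)\le C(D+\ln Q).$$

Let $\phi\in\mathcal G$ be a unit vector and $m<D$. By (3), both $1_\Omega B^m\phi$ and $h_\Omega1_\Omega B^m\phi$ have norm at most $Q^C\theta^D$. Sobolev's inequality then gives

$$|\langle B^m\delta_x,\phi\rangle|=|(B^m\phi)(x)|\le Q^C\theta^D,\qquad x\in\Omega .$$

For $m\ge D$ the same bound follows from $\|B\|\le\theta$. The operator $T$ commutes with $B$ and $\|T\|\le1$. Hence $\|(1-p)B^mu_x\|\le Q^C\theta^D$ for all $m$.

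The errors $r_m=B^mu_x-(pBp)^mpu_x$ obey

$$r_m=(1-p)B^mu_x+pBr_{m-1},$$

so $\|r_m\|\le2Q^C\theta^D$ for all $m$. Put $\xi'=p\xi p$. Summing the exponential series gives

$$\|e^{s\xi}u_x-e^{s\xi'}pu_x\|\le2Q^C\theta^De^{32\beta b},\qquad|s|\le\beta/2.\tag{16}$$

By (13), $e^{32\beta b}$ is a fixed power of $Q$.

Let $\xi'_l$ and $y_l$ be the eigenvalues and orthonormal eigenvectors of $\xi'$ on $\mathcal F$. Introduce new fermion modes $a'_l$ with energies $\xi'_l$ and field

$$\psi'(x)=\sum_lf'_l(x)a'_l,\qquad f'_l(x)=[2\cosh(\beta\xi'_l/2)]^{1/2}\langle y_l,u_x\rangle .$$

We have $\|\psi'(x)\|\le Q^C$, independently of $D$. The propagator (15) of these modes is $\Delta'_\tau(x,x')=\langle u_x,e^{(\beta/2-\tau)\xi'}pu_{x'}\rangle$.

For a function on $\Omega\times\Omega$, let $\|\cdot\|_\otimes$ be the infimum of $\sum_i\sup|F_i|\sup|\tilde F_i|$ over its representations as a finite sum $\sum_iF_i(x)\tilde F_i(x')$. We expand the scalar products in the at most $Q^C$ core levels and use (16). This gives

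$$\sup_\tau\|\Delta_\tau-\Delta'_\tau\|_\otimes\le Q^C\theta^D.\tag{17}$$

**Step 4: the result.** Let $K'_Y$ be $K_Y$ with the core replaced by the new modes. Put

$$z=\prod_{\rm core}(1+e^{-\beta\xi_n}),\qquad z'_Y=\prod_l(1+e^{-\beta\xi'_l}).$$

By Appendix D and (17), the two functions

$$\ln\big(z^{-1}\operatorname{Tr}e^{-\beta K_Y-\lambda1_Y}\big),\qquad\ln\big(z_Y'^{\,-1}\operatorname{Tr}e^{-\beta K'_Y-\lambda1_Y}\big)$$

differ by at most $Q^C\theta^D$ for $0\le\lambda\le1$.

Choose $D=C\ln Q$, rounded up, and truncate the impurity motion in the second function by (12). The difference is then at most $\eta^2$. Both functions have second derivatives in $[0,1]$. A difference quotient with step $\eta$ shows that their derivatives at zero differ by at most $3\eta$. These derivatives are minus the thermal expectations of $1_Y$.

Since $Z_Y\le Z_P$, each local trace is obtained within $C\eta Z_P$. Therefore

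$$\tilde Z=\sum_Y\frac{z}{z'_Y}\operatorname{Tr}\big(1_Y\,e^{-\beta K'_{Y,\rm cut}}\big)\tag{18}$$

satisfies $|\ln(\tilde Z/Z)|\le\delta$. The sum has at most $Q^C$ terms. Each matrix has dimension at most $C\Lambda'^{\,r}\,2^{\dim\mathcal F}\dim\mathcal B\le Q^C$. The cells and the sets $\{d<R\}$ are finite unions of boxes, so all integrals factorize into one-dimensional ones. This proves Theorem 1. ∎

### 4.2 Energies at fixed particle number

To use (6) we must locate the addition energies $\mu_n=E_0(n+1)-E_0(n)$. We do not assume that they increase with $n$. Let $\mathcal N(\lambda)$ be the number of levels $e_i\le\lambda$, and let $Q$ be as in Theorem 2.

**Lemma 4.** *For all $n\ge0$, $|\mathcal N(\mu_n)-n|\le C\ln(Q+n)$.*

*Proof.* Confining the two species to different halves of $[-1,1]$ gives $E_0(n)\le C(n+1)^3$ for every $g$. By (2), both $|\mu_n|$ and the ground-state expectations of $H_0$ are at most $(Q+n)^C$.

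Use bands with $\mu_\pm=\mu_n$, $b=\omega$, and a cutoff $\Lambda=(Q+n)^C$ above these bounds. There are at most $C\ln(Q+n)$ bands. The core has at most $2\nu\le C\ln Q$ levels.

Condition (6) with $s=1$ holds for the ground state with $n$ particles and $\sigma=-$. It also holds for the ground state with $n+1$ particles and $\sigma=+$. In either case, let $N_j=\sum_tc^\dagger(\phi_{j,t})c(\phi_{j,t})$ count the excitations in band $j$. This operator does not depend on $Y$.

Lemma 2, with $S=\{j\}$ and $\kappa=\kappa_j$, gives

$$\langle e^{-4\kappa_jd}N_j\rangle\le C\langle e^{-2\kappa_jd}\rangle .$$

Integrate over $Y\in\mathbb R^r$. For every $X$, the integral of $e^{-\kappa d}$ lies between $c\kappa^{-r}$ and $C\kappa^{-r}$. Hence $\langle N_j\rangle\le C$.

The first state thus has on average at most $C\ln(Q+n)$ holes in the levels $e_i\le\mu_n$. The second has at most that many particles above $\mu_n$, since on average at most one lies above $\Lambda$. These two facts give the two inequalities. ∎

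*Proof of Theorem 2.* Take $m=\lceil C\ln Q\rceil$ with $C$ large. By Lemma 4, $\mu_n\le e_{N+m}$ for all $n<N$. If $N>m$, also $\mu_n\ge e_{N-m}$ for all $n\ge N$. Set

$$\mu_+=e_{N+m}+2\omega,\qquad\mu_-=e_{N-m}-2\omega,\qquad b=\omega .$$

If $N\le m$, set $\mu_-=0$ instead; there are then no bands of sign $-$. These choices do not depend on $g$.

Summing $s$ consecutive addition energies proves (6) for all $s$ and every eigenstate with $E\le E_0(N)+2\omega$. The core has at most $2m+1+6\nu$ levels, so its whole Fock space has dimension at most $Q^C$. Lemma 3 applies to each eigenstate in the window, for any sufficiently large power $\Gamma$ of $Q$.

We first bound the number $n_\omega$ of these eigenstates. Each has weight at least $1/2$ in the range of $P\,1_{H_{\rm imp}<4\Gamma}$. This projector has rank at most $Q^C$, so $n_\omega\le2Q^C$.

Now increase $\Gamma$. Let $\varphi$ be any normalized combination of the eigenstates $0,\dots,k$ in the window. Then $\|P^\perp\varphi\|^2\le n_\omega/\Gamma$, and

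$$\langle P\varphi,HP\varphi\rangle=\langle P\varphi,H\varphi\rangle-\langle P\varphi,HP^\perp\varphi\rangle\le E_k+Q^C\sqrt{n_\omega/\Gamma}+n_\omega/\Gamma .$$

For a large enough power $\Gamma$ of $Q$, the min–max principle places the $k$-th eigenvalue of $PHP$ in the $N$-particle sector in $[E_k,E_k+\delta/4]$. The truncation (12) adds at most $\delta/4$. The replacement of $g$ by $G_*$ accounts for the remaining $\delta/2$. ∎

### 4.3 Densities

At positive temperature, the mean number of majority particles in an interval $I$ is $-\beta^{-1}\partial_\lambda\ln Z$ for the trap $V+\lambda1_I$. For $0\le\lambda\le1$, this trap satisfies our assumptions with uniform constants. The second derivative of $\ln Z$ lies between $0$ and $\beta^2\langle\hat N^2\rangle\le Q^C$. Two applications of Theorem 1 therefore give this number within $\delta$ in $Q^C$ operations. Varying $U$ gives the impurity density in the same way.

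At fixed $N$ and $g\le G_*$, the variational ground state has weight at most $\delta/E$ on energies exceeding $E_0+E$. It is a sum of at most $Q^C$ products of determinants. Its density matrices, momentum distributions and minority–majority correlations follow from Löwdin's rules.

## 5 Examples

### 5.1 Harmonic well

For unit frequency we may take $\nu=\lfloor\omega\rfloor+1$. Theorem 2 gives all energies within $O(\ln N)$ of the ground state, for every repulsion, from $(2N/\delta)^{O(1)}$ states.

For comparison, the basis of Ref. [6] keeps all states up to a given excitation energy $n$. For $n\le N$, it contains at least as many states as there are partitions of $n$. It thus has $e^{c\sqrt N}$ states before it includes a single excitation at the Fermi energy.

The replacement of the core in Section 4.1 cannot be avoided by a better choice of subspace. Take $g=0$ and $1\le1/\beta\le\mu$. Each level within $1/\beta$ of $\mu$ has its occupation bounded away from $0$ and $1$. Every eigenvalue of the Gibbs state is therefore at most $e^{-c/\beta}$. At a fixed fraction of the Fermi temperature, any subspace that carries half of the state has a dimension exponential in $\mu$. Formula (18) still has polynomial cost.

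### 5.2 Double well

The double well of Ref. [6] consists of three parabolic pieces. After a constant shift it satisfies our assumptions with $n_V=4$.

Dirichlet conditions at its two junctions change the level counting function by at most two. They leave two oscillators on half-lines and a bounded potential in a box. Each of these has at most $C(1+\omega)$ levels in a window of length $\omega$, with $C$ depending on the well. Hence $\nu\le C(1+\omega)$, and both theorems apply as for the harmonic well.

## 6 Conclusions

The free energy, the thermal densities and the low-lying spectrum of trapped one-dimensional polaron systems can be computed with guaranteed accuracy at polynomial cost. One basis serves all couplings, as in the interpolatory ansatz. The guarantee also covers attraction, unequal masses and any fixed number of impurities.

The exponents given by our proofs are large and grow with $r$, and we have not optimized them. We have counted real operations on one-body data rather than bit operations. We report no numerical tests, so we make no claim about practical speed for small systems. The thermal result fixes the chemical potential of the majority; positive temperature at fixed $N$ remains open.

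## Appendix A: Counting levels

We show that $h_\Omega$ has at most $C(1+|\Omega|\sqrt\varepsilon)$ eigenvalues in $[\lambda-\varepsilon,\lambda+\varepsilon]$, uniformly in $\lambda$.

Cut $\Omega$ into pieces of length $\ell\le(4\varepsilon)^{-1/2}$ on which $V$ is monotone and $V-\lambda$ has one sign. At most $C(1+|\Omega|\sqrt\varepsilon)$ pieces are needed. Let $u$ be real and $F=(h-\lambda)u$. On each piece $(x_-,x_+)$, two linear conditions on $u$ ensure that

$$\|u\|\le2\ell^2\|F\|,\tag{19}$$

with the norms taken on that piece.

If $V\ge\lambda$, impose $u(x_\pm)=0$. Then $\langle u,F\rangle\ge\frac12\|u'\|^2\ge\pi^2\|u\|^2/2\ell^2$, which gives (19).

If $V\le\lambda$, assume by reflection that $V$ is nondecreasing, and impose $u(x_-)=u'(x_-)=0$. The function $k^2=2(\lambda-V)$ is nonnegative and nonincreasing. Multiplying $u''+k^2u=-2F$ by $2u'$ and integrating gives

$$u'(x)^2+\int_{x_-}^xk^2\,(u^2)'=-4\int_{x_-}^xFu' .$$

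The integral on the left is nonnegative, by Stieltjes integration by parts. Hence $\sup_{[x_-,x]}|u'|\le4\int_{x_-}^x|F|$. It follows that $|u(x)|\le4\int_{x_-}^x(x-y)|F(y)|\,dy$, and Young's inequality gives (19).

Suppose the number of eigenvalues in the window exceeded twice the number of pieces. Then some nonzero $u$ in their spectral subspace would satisfy all the conditions. Summing the squares of (19) would give $\|u\|\le\|F\|/2\varepsilon\le\|u\|/2$, a contradiction.

## Appendix B: Strong repulsion

We use Brownian motion, in the manner of Ref. [20]. In the $N$-particle sector, the Feynman–Kac formula [21] represents the interaction by the weight $e^{-g\mathcal L_t}$. Here $\mathcal L_t$ is the sum of the local times at zero of the $rN$ differences $X_\alpha-x_i$. For $g=\infty$ the weight is $1_{\mathcal L_t=0}$.

The local time of standard Brownian motion started at $x$ has the density $\sqrt{2/\pi t}\,e^{-(l+|x|)^2/2t}$ on $l>0$. For every starting point, therefore,

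$$\mathbb E\left[e^{-2g\mathcal L_t};\ \mathcal L_t>0\right]\le\frac{CN}{g\sqrt t}.$$

The Cauchy–Schwarz inequality and $U\ge1$ then give

$$\|e^{-tH_g}-e^{-tH_\infty}\|\le Ce^{-t}t^{-1/4}\sqrt{N/g}.$$

This bound also holds on the antisymmetric subspace. Integrating over $t$ bounds the difference of the inverses, and so

$$0\le\frac1{E_k(N,g)}-\frac1{E_k(N,\infty)}\le C\sqrt{N/g}.\tag{20}$$

Energies increase with $g$, and $N\le C\sqrt{E_k}$ by (1). Fix powers $\bar E$ and $1/\eta$ of $Q$. By (20), there is a $G_*\le Q^C$ such that every level with $E_k(N,G_*)\le\bar E$ moves by at most $\eta$ on $[G_*,\infty]$.

For Theorem 2, take $\bar E\ge CN^3+\omega$ and $\eta\le\min(\delta/2,\omega)$. A level in the window $\omega$ at some $g\ge G_*$ then lies in the window $2\omega$ at $G_*$.

For Theorem 1, take $\eta\le\delta/8\beta$. For $g\ge0$, the levels above $\bar E$ contribute at most

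$$e^{\beta Q^C-\beta\bar E/4}\operatorname{Tr}e^{-\beta H_0/4}$$

to $Z$, whereas $Z\ge e^{-C\beta}$. For a large enough power $\bar E$, the function $\ln Z$ thus varies by at most $\delta/2$ on $[G_*,\infty]$. We then apply Section 4.1 with $\delta/2$ in place of $\delta$.

## Appendix C: Spreading of the impurities

Let $K=H_{\rm imp}+\mathsf V(X)$ with $\mathsf V$ a bounded Hermitian matrix, and let $K_1\le K_2\le\dots$ be its eigenvalues. We use Davies' exponential weights [22].

For $F=\lambda\min(d,R)$, the form of $e^{-F}Ke^F$ has real part

$$K-|\nabla F|^2/2M\ge K-\lambda^2/2M .$$

On the $n$-th antisymmetric tensor power, the corresponding generator has real part at least $\sum_{k\le n}(K_k-\lambda^2/2M)$. Hence the product of the $n$ largest singular values of $e^{-F}e^{-sK}e^F$ is at most the same product for $e^{s\lambda^2/2M}e^{-sK}$. Such inequalities for all $n$ imply the inequality of all Schatten norms. Since $d\le\sqrt\beta$ on the cell,

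$$\|1_Ye^{-sK}1_{d\ge R}\|_{\beta/s}\le e^{-\lambda(R-\sqrt\beta)+s\lambda^2/2M}\big(\operatorname{Tr}e^{-\beta K}\big)^{s/\beta}.$$

Taking $\lambda=M(R-\sqrt\beta)/\beta$ and $s\le\beta$ gives the bound used in Step 2.

## Appendix D: Changing the core

Bounds in terms of bath propagators are known for real-time dynamics [23]. We need one for the partition function, with couplings that depend on the positions of the impurities.

Take both sets of modes $a_n$ and $a'_l$, each with its own energies. In the interaction of $K_Y+\lambda1_Y/\beta$, replace $\psi$ by

$$\psi_t=\cos t\,\psi+\sin t\,\psi' .$$

Call the result $K_t$, with partition function $Z_t$. At $t=0$ the new modes decouple, and at $t=\pi/2$ the core decouples. The difference of the two functions in Step 4 is therefore $\ln Z_0-\ln Z_{\pi/2}$.

Put $I_\alpha=g\,1_{d<R}\,(\Phi+\psi_t)(X_\alpha)$, so that $\|I_\alpha\|\le Q^C$. From (14),

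$$\partial_tK_t=\sum_\alpha I_\alpha^\dagger(-\sin t\,\psi+\cos t\,\psi')(X_\alpha)+\text{h.c.},$$

$$[a_n,K_t]=\xi_na_n+j_n,\qquad j_n=\cos t\sum_\alpha f_n(X_\alpha)I_\alpha .$$

For bounded $A$ and $O$, write $\langle A;O\rangle_s=Z_t^{-1}\operatorname{Tr}(e^{-(\beta-s)K_t}Ae^{-sK_t}O)$. The function $F(s)=\langle a_n;O\rangle_s$ satisfies

$$F'=-\xi_nF-\langle j_n;O\rangle_s,\qquad F(0)+F(\beta)=\langle\{a_n,O\}\rangle .$$

Solving for $F(\beta)=\langle Oa_n\rangle$ gives

$$\langle Oa_n\rangle=\frac{e^{-\beta\xi_n}}{1+e^{-\beta\xi_n}}\langle\{a_n,O\}\rangle-\int_0^\beta\frac{e^{-(\beta-s)\xi_n}}{1+e^{-\beta\xi_n}}\langle j_n;O\rangle_s\,ds .$$

Take $O=\sum_\alpha I_\alpha^\dagger f_n(X_\alpha)$ and sum over $n$. We obtain

$$\sum_\alpha\langle I_\alpha^\dagger\psi(X_\alpha)\rangle=\cos t\;\mathcal M_t(\Delta).$$

The linear functional $\mathcal M_t$ is defined on products $k(\tau)u(x)\tilde u(x')$ by

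$$g\,k(\beta)\sum_\alpha\langle1_{d<R}\,(u\tilde u)(X_\alpha)\rangle-\sum_{\alpha,\alpha'}\int_0^\beta k(\beta-s)\,\big\langle u(X_{\alpha'})I_{\alpha'}\,;\,I_\alpha^\dagger\tilde u(X_\alpha)\big\rangle_s\,ds .$$

The same calculation for the new modes gives $\sin t\,\mathcal M_t(\Delta')$, with the same functional. Hence

$$\partial_t\ln Z_t=2\beta\sin t\cos t\;\operatorname{Re}\mathcal M_t(\Delta-\Delta').$$

Because of the factors $1_{d<R}$, only values on $\Omega$ enter. Hölder's inequality gives $|\langle A;O\rangle_s|\le\|A\|\,\|O\|$. Integrating over $t$ yields

$$|\ln Z_0-\ln Z_{\pi/2}|\le Q^C\sup_\tau\|\Delta_\tau-\Delta'_\tau\|_\otimes .$$
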